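\documentclass[pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Certain detection and exact correction of many photon losses on quantum signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a scheme that uses one ancilla mode to protect the entire Hilbert space of a multi-mode optical signal with a photon-number cutoff. Every loss event is detected with certainty, and a signal that the receiver accepts is exactly the one that was sent. Losses of up to a fixed fraction of the photons are undone deterministically, at rates above the best published ones for exact Fock-state codes. Larger losses, up to the limit set by the coherent information, are undone with a heralded probability exponentially close to one. The energy-constrained quantum capacity of the pure-loss channel is therefore attainable with no undetected error. The deterministic part rests on a general theorem: any $m$-dimensional space of Knill--Laflamme conditions in dimension $d$ admits an exact code of dimension of order $d/(m\ln^3 d)$. This improves the bound $d/m^2$ of Knill, Laflamme and Viola and is optimal up to the logarithmic factor.
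\end{abstract}

\maketitle

\section{Introduction}

Loss of photons is the dominant error when quantum information travels as light. It has been countered by noiseless amplification \cite{RL}, by repeaters \cite{Briegel}, and by error-correcting codes for bosonic modes \cite{CLY}. Mandilara, Balkybek and Akulin \cite{MBA} asked how much can be done if the whole Hilbert space of the signal is to remain available. Their scheme squeezes ancilla modes conditionally on the signal and treats the loss of one photon. A loss from the ancilla is undone. A loss from the information modes cannot be undone, but it is flagged, with a miss probability that vanishes only in the limit of infinite squeezing.

Codes with a fixed total photon number have since advanced along two lines. \emph{Exact} codes are built from classical codes and Tverberg's theorem \cite{AAB}. They now correct a fixed fraction of the photons at positive rate \cite{EAyB,EAlB}, and the best rates known to us are collected by Kreindel and Zabokritskiy \cite{KZ}. These rates lie far below the known upper bounds. \emph{Approximate} codes do better \cite{EAyB,EAlB,KZ,MTW}, and some reach the quantum capacity \cite{WQ,GKP}. However, their guarantees allow a distortion of the output of which the receiver is not warned.

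In this work we obtain the rate of the best approximate codes without any such distortion, and we raise the rate of the exact codes. As in Ref.~\cite{MBA}, the signal occupies $K$ information modes,
\begin{equation}
\ket{\Psi}_{\mathcal I}=\sum_{n_1,\dots,n_K=0}^{N}\psi_{n_1\dots n_K}\ket{n_1}\cdots\ket{n_K},
\end{equation}
and so ranges over a space of dimension $D=(N+1)^K$. Any other dimension $D\ge2$ may be used as well. We add $M\geq1$ ancilla modes in the vacuum and put $L=K+M$. A unitary coding sends the signal into the space $\mathcal H_n$ of $n\ge1$ photons in $L$ modes, whose dimension is
\begin{equation}
d_n=\binom{L+n-1}{n}.
\end{equation}
The receiver applies a unitary decoding and counts the ancilla photons. A \emph{loss of $s$ photons} means any linear combination of products of $s$ annihilation operators, acting on information and ancilla modes alike. The letter $C$ denotes absolute constants, which may change from line to line.

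\begin{theorem}\label{main}
There is a constant $C$ with the following property. Let $0\le t\le n$ and suppose that
\begin{equation}
\kappa=\left(\frac{D\,d_t^{\,2}\ln^3 d_n}{d_n}\right)^{1/2}\le\frac1C .
\end{equation}
Then one coding and one decoding achieve all of the following.

(a) For every $s$, the ancilla reading reveals the number $s$ of lost photons with certainty, and either accepts or rejects the signal. An accepted signal is exactly $\ket{\Psi}_{\mathcal I}$.

(b) Every loss of $s\le t$ photons is accepted with probability one.

(c) Every loss of $s$ photons is rejected with probability at most $C(\kappa+\sqrt{c_s}\,\ln d_n)$, where $c_s=Dd_s/d_{n-s}$.
\end{theorem}

Part (b) comes from a result that is not specific to photons. An isometry $V$ is an exact code for errors $E_\alpha$ if and only if $V^\dagger E_\alpha^\dagger E_\beta V$ is a multiple of the identity for all $\alpha,\beta$ \cite{KL}.

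\begin{theorem}\label{general}
There is a constant $C$ with the following property. Let $\mathcal E$ be an $m$-dimensional real space of Hermitian $d\times d$ matrices that contains the identity, with $d\ge2$. For every positive integer
\begin{equation}
D\le \frac{d}{C\,m\ln^3 d}
\end{equation}
there is an isometry $V:\C^D\to\C^d$ such that $V^\dagger AV$ is a multiple of the identity for all $A\in\mathcal E$.
\end{theorem}

The general guarantee of Knill, Laflamme and Viola is $D$ of order $d/m^2$ \cite{KLV}. Weaver showed that no guarantee beyond $\lceil d/m\rceil$ is possible and conjectured that this is essentially the truth \cite{Weaver}. Theorem~\ref{general} thus determines his lower quantum Tur\'an number up to a factor $O(\ln^3d)$. The special case $D=2$ is the subject of Ref.~\cite{Rank2}, and we claim no improvement on that work.

Several ingredients are borrowed. Counting losses by fixing the photon number goes back to Ref.~\cite{CLY}. Exact recovery with a success probability below one appears in Refs.~\cite{KU,KPP,DJM}, and its classical analogue is decoding with zero undetected error \cite{CN}. Ma, Tan and Wright proved that random codes are approximately nondegenerate for unitary errors \cite{MTW}, and Sec.~\ref{random} is a version of this for photon loss. The main new step is an iteration that turns a random code into an exact one while hardly moving it.

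Section~\ref{scheme} describes the scheme and analyzes a random coding. Section~\ref{balanced} makes the coding exact, proves both theorems and compares them with known bounds. Section~\ref{produce} concerns the synthesis of the operations.

\section{The detection scheme}\label{scheme}

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and $|\cdot|$ for the length of a vector. The \emph{Gaussian vector} of a Euclidean space has independent centered normal real coordinates of variance $1/2$. For the Gaussian vector $z$ of $\C^\nu$ this means $\E|z_x|^2=1$.

\subsection{Coding, losses and decoding at fixed photon number}\label{decode}

For each of the $d_s$ loss patterns $\alpha=(\alpha_1,\dots,\alpha_L)$ with $\sum_i\alpha_i=s$, define
\begin{equation}
E_\alpha=\binom ns^{-1/2}\prod_{i=1}^L\frac{\hat a_i^{\alpha_i}}{\sqrt{\alpha_i!}}\;:\;\mathcal H_n\to\mathcal H_{n-s}.
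\end{equation}
On a Fock state, $E_\alpha\ket x=[\prod_i\binom{x_i}{\alpha_i}/\binom ns]^{1/2}\ket{x-\alpha}$. Vandermonde's identity and the series $\sum_j\binom{y+j}{j}w^j=(1-w)^{-y-1}$ give, at fixed $s$,
\begin{equation}\label{sums}
\sum_\alpha E_\alpha^\dagger E_\alpha=1,\qquad
\sum_\alpha E_\alpha E_\alpha^\dagger=\frac{d_n}{d_{n-s}},\qquad
\tr E_\alpha^\dagger E_\beta=\frac{d_n}{d_s}\,\delta_{\alpha\beta}.
\end{equation}
The pure-loss channel with loss probability $\gamma$ in every mode has the Kraus operators $\sqrt{b_s}E_\alpha$ on $\mathcal H_n$, where $b_s=\binom ns\gamma^s(1-\gamma)^{n-s}$.

The coding is an isometry $V:\C^D\to\mathcal H_n$, extended to a unitary on the $L$ modes. Suppose that for each $s$ we have a contraction $F_s:\mathcal H_{n-s}\to\C^D\otimes\C^{d_s}$ such that
\begin{equation}\label{filter}
F_sE_\alpha V\ket\Psi=\ket\Psi\otimes\ket{\chi_\alpha},
\end{equation}
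with vectors $\ket{\chi_\alpha}$ independent of $\Psi$. The choice $F_s=0$ is allowed. The accepting branch $F_s$ and the rejecting branch $(1-F_s^\dagger F_s)^{1/2}$ together form an isometry. We write the value of $s$, the branch, and all remaining labels into distinct Fock states of one ancilla mode, and leave the factor $\C^D$ in the information modes. The resulting isometry on $\bigoplus_s\mathcal H_{n-s}$ extends to a unitary, which is the decoding. By linearity, Eq.~(\ref{filter}) then gives part (a) of Theorem~\ref{main}. If the Knill--Laflamme conditions hold for $s$ losses, the usual recovery \cite{KL} has the form (\ref{filter}) and always accepts.

For other values of $s$ we use a filter. Regard $u\in\mathcal H_n\otimes\C^D$ as a $d_n\times D$ matrix and put
\begin{equation}
W_s(u)=\sqrt{d_s/d_n}\,\sum_\alpha E_\alpha u\otimes\bra\alpha\;:\;\C^D\otimes\C^{d_s}\to\mathcal H_{n-s}.
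\end{equation}
Assume that $W=W_s(V)$ is injective, with extreme singular values $\sigma_-\le\sigma_+$. Then $F_s=\sigma_-(W^\dagger W)^{-1}W^\dagger$ is a contraction. It satisfies Eq.~(\ref{filter}) with $\ket{\chi_\alpha}=\sigma_-\sqrt{d_n/d_s}\ket\alpha$. The loss $\sum_\alpha f_\alpha E_\alpha$ is accepted with probability
\begin{equation}\label{accept}
\frac{\sigma_-^2|f|^2}{|W(\Psi\otimes f)|^2}\ge\frac{\sigma_-^2}{\sigma_+^2}.
\end{equation}
An imperfect code thus costs acceptance probability, but no fidelity. The right-hand side does not depend on the normalization of $V$.

\subsection{Structure of a random coding matrix}\label{random}

The following estimate will be used twice. Its proof follows Buchholz's treatment of the operator Khintchine inequality \cite{Buchholz}.

\begin{lemma}\label{wick}
Let $W(u)=\sum_xu_xT_x$ for $u\in\C^\nu$, where the matrices $T_x$ have $r$ columns. Suppose that for some $0<c\le1$ and all $u$,
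\begin{equation}\label{hyp}
\sum_xT_x^\dagger T_x=1,\qquad \Big\|\sum_xT_xT_x^\dagger\Big\|\le c,\qquad \|W(u)\|_2^2\le c|u|^2 .
\end{equation}
Then $Z=W(z)^\dagger W(z)-1$ satisfies $\E\exp(\|Z\|/2\sqrt c)\le3r$. In particular $\E\|Z\|\le2\sqrt c\ln 3r$.
\end{lemma}

\begin{proof}
We have $Z=\sum_{x,y}(\bar z_xz_y-\delta_{xy})T_x^\dagger T_y$. By Wick's theorem,
\begin{equation}
\E Z^k=\sum_\pi\sum_{y_1,\dots,y_k}\prod_{i=1}^kT_{y_{\pi(i)}}^\dagger T_{y_i},
\end{equation}
where $\pi$ runs over the permutations of $\{1,\dots,k\}$ without fixed points. Each index is shared by two different factors. Treat it as an auxiliary space $\C^\nu$, created by the factor on the right and absorbed by the factor on the left. The term belonging to $\pi$ is then a product of $k$ operators. Each of them is, up to tensoring with an identity, one of
\begin{equation}
\sum_{x,y} T_x^\dagger T_y\otimes\ket{x,y},\quad
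\sum_{x,y} T_x^\dagger T_y\otimes\bra{x,y},\quad
\sum_{x,y} T_x^\dagger T_y\otimes\ket x\bra y,\quad
\sum_{x,y} T_x^\dagger T_y\otimes\ket y\bra x .
\end{equation}
The first two have squared norm $\|\sum_{x,y}T_y^\dagger T_xT_x^\dagger T_y\|\le c$. The third has norm $\|\sum_yT_yT_y^\dagger\|\le c$. The matrix element of the fourth between $\xi=\sum_e\ket e\otimes\xi_e$ and $\zeta=\sum_f\ket f\otimes\zeta_f$ is
\begin{equation}
\sum_{b,e,f}W(\bar\xi_e)_{bf}\,\overline{W(\bar\zeta_f)_{be}} .
\end{equation}
Its modulus is at most $c|\xi||\zeta|$, by the Cauchy--Schwarz inequality and the last condition in (\ref{hyp}).

All four norms are therefore at most $\sqrt c$, and $\E\tr Z^k\le r\,k!\,c^{k/2}$ for even $k$. Summing the series gives $\E\tr\cosh(Z/2\sqrt c)\le4r/3$. This proves the first claim, and Jensen's inequality gives the second.
\end{proof}

For $W=W_s$, Eq.~(\ref{sums}) shows that the three quantities in (\ref{hyp}) equal $1$, $c_s$ and $(d_s/d_n)|u|^2\le c_s|u|^2$. Hence the lemma applies with $r=Dd_s$ and $c=c_s$ whenever $c_s\le1$.

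\section{Coding with a balanced operation}\label{balanced}

\subsection{The balancing iteration}

Let $\mathcal E$ be a nonzero real space of Hermitian $d\times d$ matrices. Let $A_a$ be a Hilbert--Schmidt orthonormal basis of it, and suppose that $\|\sum_aA_a^2\|\le\mu$. The same quantity governs the solvability criterion of Barvinok and Rudelson for quadratic equations \cite{BR}. They need it to be of the order of the inverse number of equations, whereas inverse powers of a logarithm will suffice here.

Fix $D\ge2$, and put $\mathcal X=\C^d\otimes\C^D$, $\nu=dD$ and $c=\mu D$. Let $\mathcal S$ be the real span of the operators $A\otimes F$, with $A\in\mathcal E$ and $F$ Hermitian and traceless. An orthonormal product basis $B_b$ of $\mathcal S$ obeys
\begin{equation}\label{Bsum}
\sum_bB_b^2=(D-1/D)\sum_aA_a^2\otimes1\le c .
\end{equation}
Define
\begin{equation}\label{iter}
R(v)=\sum_b\bra vB_b\ket v\,B_b,\qquad \Phi(v)=v-\tfrac12R(v)v .
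\end{equation}
If $v$ is read as a $d\times D$ matrix, then $R(v)=0$ holds exactly when $v^\dagger Av$ is a multiple of the identity for all $A\in\mathcal E$. We start at the Gaussian vector $v_0=z$ of $\mathcal X$ and iterate $v_{k+1}=\Phi(v_k)$. This is gradient descent on $\|R(v)\|_2^2$.

\begin{proposition}\label{prop}
There is a constant $C_0$ with the following property. If $\kappa_0=(c\ln^3\nu)^{1/2}\le1/C_0$, then on an event $\Omega$ of probability at least $3/4$ the sequence $v_k$ converges to a vector $v\ne0$ with $R(v)=0$. Moreover, for every seminorm $q$ on $\mathcal X$,
\begin{equation}\label{close}
\E\big[1_\Omega\,q(v-z)\big]\le C_0\kappa_0\,\E q(z).
\end{equation}
\end{proposition}

We use three standard facts about Gaussian vectors. Here $z'$ is an independent copy of $z$, $z''$ is the Gaussian vector of the target space of the map in question, and $q$ is any seminorm on that space.

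\emph{(G1)} If $T$ is real-linear, then $\E q(Tz)\le\|T\|\,\E q(z'')$. Indeed, $\|T\|z''$ is distributed as $Tz$ plus an independent centered vector. Taking for $T$ the projection onto the real line through $u$ gives $q(u)\le\sqrt\pi\,|u|\,\E q(z)$.

\emph{(G2)} If $f$ is locally Lipschitz with a polynomially bounded derivative $f'$, and $\E f(z)=0$, then $\E q(f(z))\le\frac\pi2\E q(f'(z)z')$. This is the Maurey--Pisier inequality \cite{Pisier}. By (G1), a $\Lambda$-Lipschitz map of mean zero therefore obeys $\E q(f(z))\le\frac\pi2\Lambda\,\E q(z'')$.

\emph{(G3)} The Gaussian vector $H$ of $\mathcal S$ obeys $\E\|H\|\le\theta:=\sqrt{c\ln2\nu}$. This follows from Eq.~(\ref{Bsum}) and the bound $\E\|\sum_b\xi_bB_b\|\le(2\|\sum_bB_b^2\|\ln2\nu)^{1/2}$ for independent standard normal $\xi_b$ \cite{Tropp}.

\begin{proof}[Proof of Proposition \ref{prop}]
\emph{Step 1: two identities.} Give $\mathcal X$ the real inner product $\mathrm{Re}\langle\cdot|\cdot\rangle$. Define $J_v:\mathcal S\to\mathcal X$ by $J_vB=Bv$. It depends linearly on $v$. Its transpose satisfies $J_v^Tu=J_u^Tv$ and $J_v^Tv=R(v)$. With $w=(u+v)/2$ it follows that
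\begin{align}
R(v)-R(u)&=2J_w^T(v-u),\label{id1}\\
\Phi(v)-\Phi(u)&=(1-J_wJ_w^T)(v-u)-\tfrac14\big(R(u)+R(v)\big)(v-u).\label{id2}
\end{align}

\emph{Step 2: the good events.} Apply Lemma~\ref{wick} to $W(u)=\sum_bB_b\ket u\bra b$. Its hypotheses follow from orthonormality and Eq.~(\ref{Bsum}), with $r=\tr\sum_bB_b^2\le c\nu\le\nu$. The matrix $J_z^TJ_z$ is the real part of $W(z)^\dagger W(z)$. Hence, for large enough $C_0$,
\begin{equation}\label{Jz}
\E\|J_z^TJ_z-1\|\le C\kappa_0,\qquad \E\|J_z\|\le2 .
\end{equation}
Put $\epsilon=1/20$, $R_k=R(v_k)$ and $\omega_k=\|R_k\|+\|J_{v_{k+1}-v_k}\|$, and define
\begin{equation}
\Omega_k=\Big\{z:\ \|J_z^TJ_z-1\|\le\epsilon,\ \ \sum_{j<k}\omega_j\le\epsilon\Big\},\qquad\Omega=\bigcap_k\Omega_k .
\end{equation}
On $\Omega_k$ we have $\|J_{v_j}-J_z\|\le\epsilon$ and $\|J_{v_j}\|\le1.1$ for all $j\le k$. Since $v_{j+1}-v_j=-\frac12J_{v_j}R_j$, Eq.~(\ref{id1}) gives
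\begin{equation}
R_{j+1}=(1-J_w^TJ_{v_j})R_j,\qquad w=(v_j+v_{j+1})/2 .
\end{equation}
For $j<k$ the operator in brackets has norm at most $3.2\,\epsilon<1/4$. Also $\|R_0\|_2\le1.1|z|$. Therefore, on $\Omega_k$,
\begin{equation}\label{decay}
\|R_k\|_2\le1.1\cdot4^{-k}|z|,\qquad |v_{k+1}-v_k|\le4^{-k}|z| .
\end{equation}

\emph{Step 3: Lipschitz extensions.} Take two starting points in $\Omega_k$. For $j\le k$, the midpoint $w$ of their $j$th iterates has $\|J_w\|\le1.1$, so that $\|1-J_wJ_w^T\|\le1$. By Eq.~(\ref{id2}), step $j$ stretches their distance by at most the factor $1+(\|R_j\|+\|R_j'\|)/4$, where the prime marks the second trajectory. Thus $z\mapsto v_k$ is $e^{\epsilon/2}$-Lipschitz on $\Omega_k$. By Eq.~(\ref{id1}), $z\mapsto R_k$ is $3$-Lipschitz there in the norm $\|\cdot\|_2$.

Kirszbraun's theorem \cite{Kirszbraun} extends a Lipschitz map between Euclidean spaces from any subset to the whole space, with the same constant. We obtain $3$-Lipschitz maps $\tilde v:\mathcal X\to\mathcal X$ and $\tilde R:\mathcal X\to\mathcal S$ that equal $v_k$ and $R_k$ on $\Omega_k$.

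The group $U(D)$ acts isometrically on the second factor of $\mathcal X$, and on $\mathcal S$ by conjugation. It preserves $\Omega_k$ and commutes with $v_k$ and $R_k$. Averaging over the group, we may therefore assume that it commutes with $\tilde v$ and $\tilde R$ as well. Neither $\mathcal X$ nor $\mathcal S$ contains a nonzero invariant vector. Hence
\begin{equation}
\E\tilde v=0,\qquad\E\tilde R=0,\qquad\E[\tilde R\tilde v]=0 .
\end{equation}

\emph{Step 4: the size of one step.} By (G2) and (G3), $\E\|\tilde R\|\le C\theta$. Next, apply (G2) to the product $\tilde R\tilde v$:
\begin{equation}
\E q(\tilde R\tilde v)\le\frac\pi2\,\E q\big(\tilde R\,(\tilde v'z')\big)+\frac\pi2\,\E q\big((\tilde R'z')\,\tilde v\big).
\end{equation}
Here $\tilde v'$ and $\tilde R'$ are the derivatives at $z$. By (G1) at fixed $z$, the first expectation is at most $3\,\E\|\tilde R\|\,\E q(z)$. For the second, $B\mapsto q(B\tilde v)$ is a seminorm on $\mathcal S$, so (G1) bounds it by $3\,\E q(H\tilde v)$ with $H$ independent of $z$. At fixed $H$, $u\mapsto q(Hu)$ is a seminorm on $\mathcal X$, so (G2) and (G1) give
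\begin{equation}
\E_zq(H\tilde v)\le\frac{3\pi}2\,\E_zq(Hz)\le\frac{3\pi}2\|H\|\,\E q(z).
\end{equation}
With (G3) we conclude that $\E q(\tilde R\tilde v)\le C\theta\,\E q(z)$.

\emph{Step 5: summation.} On $\Omega_k$ we have $v_{k+1}-v_k=-\frac12\tilde R\tilde v$. Combine Step 4 with Eq.~(\ref{decay}), the last statement of (G1), and $\E|z|\le\sqrt\nu$. With $\theta_k=\min(\theta,4^{-k}\sqrt\nu)$, this gives
\begin{equation}\label{step}
\E\big[1_{\Omega_k}\|R_k\|\big]\le C\theta_k,\qquad
\E\big[1_{\Omega_k}q(v_{k+1}-v_k)\big]\le C\theta_k\,\E q(z).
\end{equation}
Taking the trace of $\sum_aA_a^2$ shows that $\mu\ge1/d$, so $\theta\ge\nu^{-1/2}$. It follows that $\sum_k\theta_k\le C\theta\ln\nu\le C\kappa_0$.

Choose $q(u)=\|J_u\|$ in Eq.~(\ref{step}) and use Eq.~(\ref{Jz}). This gives $\E\sum_k1_{\Omega_k}\omega_k\le C\kappa_0$. On $\Omega_0\setminus\Omega$ that sum exceeds $\epsilon$. By Markov's inequality and Eq.~(\ref{Jz}), the complement of $\Omega$ has probability at most $C\kappa_0$, which is at most $1/4$ for large $C_0$.

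On $\Omega$, Eq.~(\ref{decay}) shows that $v_k$ converges to some $v$ with $R(v)=0$. It is nonzero because $\|J_v-J_z\|\le\epsilon$. Summing Eq.~(\ref{step}) over $k$ gives Eq.~(\ref{close}).
\end{proof}

\subsection{The outcome for photon losses}\label{photons}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal E$ be the space of Hermitian elements in the span of the products $E_\alpha^\dagger E_\beta$ with $t$ losses. Its dimension is $m\le d_t^2$. For patterns of $s<n$ losses we have, on $\mathcal H_n$,
\begin{equation}\label{lower}
\sum_i\hat a^{\dagger\alpha}\hat a_i^\dagger\hat a_i\hat a^{\beta}=(n-s)\,\hat a^{\dagger\alpha}\hat a^{\beta}.
\end{equation}
So the span contains the corresponding products for all $s\le t$, including the identity. Passive linear optics preserves $\mathcal E$ and acts irreducibly on $\mathcal H_n$. Since $\sum_aA_a^2$ does not depend on the choice of orthonormal basis, Schur's lemma gives $\sum_aA_a^2=m/d_n$.

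We may thus take $\mu=d_t^2/d_n$. For large $C$ the hypothesis forces $d_n\ge3$ and $D\le d_n$, so $\kappa_0\le\sqrt8\,\kappa$ and Proposition~\ref{prop} applies. For $z\in\Omega$ the limit $v$ is a nonzero multiple of an isometry $V$ that satisfies the Knill--Laflamme conditions for all $s\le t$. This gives part (b).

Let $\Sigma$ be the set of $s$ with $c_s\ln^2d_n\le1$. For these $s$ we have $Dd_s\le d_n$. Put
\begin{equation}
\Theta=\max_{s\in\Sigma}\frac{\|W_s(z)^\dagger W_s(z)-1\|}{2\sqrt{c_s}},\qquad q(u)=\max_{s\in\Sigma}\|W_s(u)\| .
\end{equation}
Lemma~\ref{wick} gives $\E e^\Theta\le3(n+1)d_n\le d_n^3$, so $\E\Theta\le3\ln d_n$. Since $q(z)^2\le1+2\Theta/\ln d_n$, we also have $\E q(z)\le3$. By Markov's inequality and Eq.~(\ref{close}), the three conditions
\begin{equation}
z\in\Omega,\qquad\Theta\le12\ln d_n,\qquad q(v-z)\le12C_0\kappa_0
\end{equation}
hold together with probability at least $1/4$.

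Fix such a $z$. For $s\in\Sigma$, all singular values of $W_s(v)$ lie within $\epsilon_s=24\sqrt{c_s}\ln d_n+12C_0\kappa_0$ of one. If $s>t$ and $\epsilon_s<1$, we use the filter of Sec.~\ref{decode}. By Eq.~(\ref{accept}) it accepts with probability at least $(1-\epsilon_s)^2/(1+\epsilon_s)^2\ge1-4\epsilon_s$. For all remaining $s>t$ we set $F_s=0$, and the bound in (c) then exceeds one. Part (a) was shown in Sec.~\ref{decode}.
\end{proof}

\emph{Part (c) is sharp up to logarithmic factors.} Consider any $n$-photon scheme that is exact upon acceptance. Let $p_s$ be its acceptance probability for the channel $\rho\mapsto\sum_\alpha E_\alpha\rho E_\alpha^\dagger$ with $s$ losses. We claim that
\begin{equation}\label{converse}
(2p_s-1)\ln D\le\max\{0,\ \ln(d_{n-s}/d_s)\}.
\end{equation}
This is the usual coherent-information argument \cite{DS}, and such a bound for deterministic codes appears in Ref.~\cite{KZ}.

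The scheme simulates an erasure channel, whose coherent information at the maximally mixed input is the left-hand side. The loss channel traces out $s$ of $n$ symmetric particles. Its coherent information is therefore $S_{n-s}-S_s$, where $S_j$ is the entropy of $j$ particles of the input. For $s\le n/2$ this is a conditional entropy. It is concave and invariant under linear optics, so it is largest at the maximally mixed input, where it equals $\ln(d_{n-s}/d_s)$. For $s>n/2$ it is convex and vanishes on pure inputs, so it is never positive. Data processing now gives Eq.~(\ref{converse}). In particular, $c_s\ge2$ forces $1-p_s\ge1/(2\log_2D)$.

\emph{Rates.} Let $L\to\infty$ with $n/L\to\bar n>0$ and $L^{-1}\log_2D\to\mathcal R>0$. By Stirling's formula, $L^{-1}\log_2d_{\lfloor xL\rfloor}\to g(x)=(1+x)\log_2(1+x)-x\log_2x$. Theorem~\ref{main} then gives a single code that corrects
\begin{align}
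&\text{up to $\delta n$ losses with certainty, if}&&\mathcal R<g(\bar n)-2g(\delta\bar n),\label{GV}\\
&\text{up to $\tau n$ losses with probability $1-e^{-\Omega(L)}$, if also}&&\mathcal R<Q(\tau):=g((1-\tau)\bar n)-g(\tau\bar n).\label{Ham}
\end{align}
By Eq.~(\ref{converse}), the rate $Q(\tau)$ cannot be exceeded.

As an example, take the entire signal space of Ref.~\cite{MBA}, one ancilla mode, and $n=\lfloor NK/2\rfloor$. This is the mean photon number of the uncoded signal averaged over all inputs. The thermal distribution uniquely maximizes entropy at a given mean, so $g(N/2)>\log_2(N+1)$. Hence a positive fraction of the photons can be lost without harm. For $N=1$ one finds $g(0.5)-2g(0.025)>1.03$ and $Q(0.1)>1.005$. For large $K$, every loss of up to $5\%$ of the photons is then undone with certainty, and every loss of up to $10\%$ is undone with probability $1-e^{-\Omega(K)}$. Every loss that is not undone is flagged.

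\emph{Capacity.} For $0<\gamma<1/2$, the quantum capacity of the pure-loss channel at mean photon number $\bar n$ per mode is $Q(\gamma)$ \cite{WQ}. That limit applies to all codes, including approximate ones and those without a fixed photon number. If $\mathcal R<Q(\gamma)$, take $t=0$ and choose $\tau>\gamma$ with $\mathcal R<Q(\tau)$. More than $\tau n$ losses occur with exponentially small probability, so by Eq.~(\ref{Ham}) the total rejection probability is exponentially small. \emph{Forbidding undetected errors therefore does not reduce the capacity.}

Near capacity the decay of the rejection probability is optimal too. Let $\Delta(\tau\|\gamma)$ be the binary relative entropy in bits, and define $\tau_*>\gamma$ by $Q(\tau_*)=\mathcal R$. For $t=0$ we have $\kappa\le\sqrt{c_s}\ln^{3/2}d_n$ for all $s$. Summing part (c) against the weights $b_s$ gives a rejection probability at most $2^{-L(e_*-o(1))}$, where
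\begin{equation}
e_*=\min_{0\le\tau\le1}\Big[\bar n\,\Delta(\tau\|\gamma)+\tfrac12\max\{0,Q(\tau)-\mathcal R\}\Big].
\end{equation}
The bracket decreases for $\tau\le\gamma$ and increases for $\tau\ge\tau_*$. Its derivative at $\gamma$ is $Q'(\gamma)/2<0$, so it also decreases on $[\gamma,\tau_*]$ when $\mathcal R$ is close enough to $Q(\gamma)$. In that range $e_*=\bar n\,\Delta(\tau_*\|\gamma)$. Conversely, for each $\tau>\tau_*$, Eq.~(\ref{converse}) keeps $1-p_{\lceil\tau n\rceil}$ away from zero. No $n$-photon scheme that is exact upon acceptance can therefore have a larger exponent.

\subsection{The outcome for arbitrary noise}

Without symmetry, $\sum_aA_a^2$ need not be small. The Knill--Laflamme conditions, however, survive a non-unitary change of basis. We exploit this by a variant of Forster's scaling argument \cite{Forster}.

\begin{lemma}\label{scale}
For $\mathcal E$ as in Theorem~\ref{general}, there is an injective linear map $G:\C^{d'}\to\C^d$, with $d'\ge1$, such that an orthonormal basis of $G^\dagger\mathcal EG$ satisfies $\sum_aA_a^2=\mu\le m/d$.
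\end{lemma}

\begin{proof}
Write $\mathcal E|_U$ for the compression of $\mathcal E$ to a subspace $U\neq0$. Choose $U$ to minimize $\mu=\dim(\mathcal E|_U)/\dim U$, and to have the least dimension $d'$ among the minimizers. Then $\mu\le m/d$. Replace $\mathcal E$ by $\mathcal E|_U$, which has dimension $m'=\mu d'$. Its compression to any subspace of $U$ of dimension $0<k<d'$ has dimension greater than $\mu k$.

Fix a basis $P_a$ of $\mathcal E$. For positive definite $X$ on $U$ with $\det X=1$, put
\begin{equation}
f(X)=\det\big[\tr(P_aXP_bX)\big]_{a,b}.
\end{equation}
We show that $f$ attains its minimum. Write $X=u\,\mathrm{diag}(x_1,\dots,x_{d'})\,u^\dagger$ with $u$ unitary and $x_1\ge\dots\ge x_{d'}$. Use the standard orthonormal real coordinates on Hermitian matrices, each of which sits at a position $(i,j)$ with $i\le j$. By the Cauchy--Binet formula,
\begin{equation}
f(X)=\sum_I p_I(u)^2\prod_{(i,j)\in I}x_ix_j .
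\end{equation}
Here $I$ runs over the sets of $m'$ coordinates, and $p_I(u)$ is the corresponding minor of the family $u^\dagger P_au$.

Let $m_k$ count the coordinates of $I$ with $j\le k$. Call $I$ \emph{admissible} if $m_k>\mu k$ for all $0<k<d'$. For each $u$, choose a maximal independent set of coordinates with $j\le1$, extend it to one with $j\le2$, and so on. By the choice of $U$, this produces an admissible $I$ with $p_I(u)\ne0$. By compactness, the sum of $p_I(u)^2$ over admissible $I$ has a positive lower bound independent of $u$.

For admissible $I$ we have $m_k-\mu k\ge1/d'$. Summation by parts, with $\sum_k\ln x_k=0$, gives
\begin{equation}
\sum_{(i,j)\in I}\ln(x_ix_j)\ge2\sum_{k}(m_k-m_{k-1})\ln x_k
=2\sum_{k<d'}(m_k-\mu k)\ln\frac{x_k}{x_{k+1}}\ge\frac2{d'}\ln\frac{x_1}{x_{d'}} .
\end{equation}
So $f$ tends to infinity as $X$ leaves compact sets, and a minimizer $X$ exists.

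Let $G$ be $X^{1/2}$ followed by the inclusion of $U$ in $\C^d$, and let $A_a$ be an orthonormal basis of $X^{1/2}\mathcal EX^{1/2}$. For every traceless Hermitian $Y$, the function $\det[\tr(A_ae^{\lambda Y}A_be^{\lambda Y})]$ is a constant multiple of $f(X^{1/2}e^{\lambda Y}X^{1/2})$. Its derivative at $\lambda=0$, which is $2\tr(Y\sum_aA_a^2)$, therefore vanishes. Hence $\sum_aA_a^2$ is a scalar, and taking the trace shows that it equals $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The case $D=1$ is trivial. Otherwise apply Proposition~\ref{prop} to $G^\dagger\mathcal EG$. Here $\nu\le d^2$, so $\kappa_0^2\le8(m/d)D\ln^3d\le8/C$, which is small enough. We obtain $v\ne0$ such that $(Gv)^\dagger A(Gv)$ is a multiple of the identity for all $A\in\mathcal E$. Taking $A=1$ shows that $Gv\neq0$ is a multiple of an isometry.
\end{proof}

Theorem~\ref{general} covers codes with at most $n_{\max}$ photons in each mode, the setting of Ref.~\cite{KZ}. Let $\tilde d_n$ count the $n$-photon Fock states that respect this cap. Only $\tilde d_t$ patterns of $t$ losses act nontrivially on them, and Eq.~(\ref{lower}) again takes care of fewer losses. So there is an exact code for $t$ losses of dimension
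\begin{equation}\label{cap}
D=\left\lfloor\frac{\tilde d_n}{C\,\tilde d_t^{\,2}\ln^3\tilde d_n}\right\rfloor ,
\end{equation}
whenever this number is positive.

For $n_{\max}=2$ and $L=n$ we have $\tilde d_n=3^{n-o(n)}$ and $\tilde d_t\le d_t$. The rate at $t=\lfloor\delta n\rfloor$ is thus at least $\log_23-2g(\delta)$ qubits per photon. At $\delta=0.1$ this is $0.618$, against $0.281$ in Ref.~\cite{KZ}. Table~\ref{tab} compares the fractions of lost photons up to which the rate stays positive, with $h_2$ the binary entropy.

\begin{table}[h]
\caption{Fraction $\delta$ of the photons whose loss is corrected exactly and deterministically at positive rate. The earlier values are the largest ones listed for each setting in Ref.~\cite{KZ}. The new values follow from Eqs.~(\ref{GV}) and (\ref{cap}) and are rounded down.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{llcc}
Setting & Qubits per photon obtained here & Earlier $\delta$ & New $\delta$\\ \hline
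no cap, $L=n$ & $2-2g(\delta)$ & $0.192$ & $0.29$\\
$n_{\max}=2$, $L=n$ & $\log_23-2g(\delta)$ & $0.140$ & $0.20$\\
$n_{\max}=1$, $L=2n$ & $2-4h_2(\delta/2)$ & $0.189$ & $0.22$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{How can the coding operations be produced?}\label{produce}

\subsection{A single block}

The iteration (\ref{iter}) is an algorithm for finding the code of Theorem~\ref{main}. It succeeds with probability at least $1/4$. Each step costs a number of arithmetic operations polynomial in $d_n$, and by Eq.~(\ref{decay}) each step reduces the residual at least fourfold. The coding and decoding need only be specified on finite-dimensional subspaces, so Gaussian and cubic phase gates can approximate them to any accuracy \cite{LB}. For one large block, we expect both costs to grow exponentially with $L$.

\subsection{Long signals}

Concatenation avoids this growth when the aim is the capacity. Fix $\mathcal R<Q(\gamma)$. By Sec.~\ref{photons}, there is a block of a fixed number $L_0$ of modes that carries $k$ qubits and is rejected with probability at most $\epsilon$, where $\epsilon>0$ and $(1-5\epsilon)k/L_0>\mathcal R$. By part (a) of Theorem~\ref{main}, this block is \emph{exactly} an erasure channel.

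Take $\ell$ such blocks, and on their $k\ell$ qubits take a random stabilizer code \cite{Gottesman} with $\lceil5\epsilon k\ell\rceil$ generators. By Hoeffding's inequality, more than $2\epsilon\ell$ blocks are erased with probability at most $e^{-2\epsilon^2\ell}$. Otherwise the erased blocks support at most $2^{4\epsilon k\ell}$ Pauli operators. Each one other than the identity commutes with all generators with probability at most $2^{-5\epsilon k\ell}$. So, except with probability $2^{-\epsilon k\ell}$, none of them does, and the erasure is exactly correctable. The receiver tests this condition by Gaussian elimination and rejects if it fails.

For large $\ell$ the resulting scheme has rate above $\mathcal R$, exponentially small rejection probability, and no undetected error. It uses $\ell$ copies of one fixed coding gate and one fixed decoding gate, together with Clifford circuits of polynomial size. The photon number in each mode is bounded independently of $\ell$.

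\section{Discussion}

We have kept the two features that motivated Ref.~\cite{MBA}: the entire signal space is used, and the receiver learns what happened by counting ancilla photons. Detection is now certain, at finite energy and for any number of losses. Losses from the information modes are also corrected, deterministically up to the rate (\ref{GV}) and in a heralded way up to the optimal rate (\ref{Ham}).

These gains have a price. The coding is a general unitary rather than a controlled squeezing. We have not optimized the constant $C$, so the bounds are useful for large blocks and do not compete with short explicit codes. Exactness assumes ideal gates and detectors. The statements about the pure-loss channel assume equal loss in all modes and no thermal noise or dephasing.

Two questions remain open. One is whether the factor $\ln^3d$ in Theorem~\ref{general} can be removed. The other is the best rate of fully deterministic correction, which lies between the values (\ref{GV}) and (\ref{Ham}).

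\end{document}
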